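\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Poi}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title[A slower infection escapes on RGGs]{Survival of a slower infection in chase-escape on random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
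\keywords{Poisson--Gilbert graph; chase-escape; Richardson model; first-passage percolation; finite-size criterion}
\subjclass[2020]{Primary: 60K35; Secondary: 60K37, 60D05}

\begin{document}

\begin{abstract}
In chase-escape, an infection spreads to susceptible neighbours at rate $\lambda$, and a patch spreads to infected neighbours at rate one. We prove that on every supercritical random geometric graph in dimension $d\ge4$, the infection survives with positive probability for all $\lambda$ above a threshold strictly smaller than one. This is the analogue for these graphs of Martin's conjecture that a slower prey can escape. It holds arbitrarily close to the percolation threshold. For the same rates, and for all $\lambda>1$ in every dimension $d\ge2$, survival persists against a small positive density of initially patched vertices, and a surviving infection leaves only holes with exponential tails. The proof combines a finite-size criterion, which needs no monotonicity, with a variance bound that comes from the roundness of the limiting shape.
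\end{abstract}

\maketitle

\section{Introduction, main results and examples}

The Richardson model describes an infection that crosses each edge of a graph after an exponential time and is never cured. Coletti, de Lima, Hinsen, Jahnel and Valesin \cite{CLHJV} proved that on a supercritical random geometric graph (RGG) its limiting shape is a Euclidean ball, and de Lima and Valesin \cite{LV} bounded the speed of convergence. One motivation is the spread of malware in device-to-device networks. There the next question is how fast a countermeasure must be to stop the spread. Hinsen, Jahnel, Cali and Wary \cite{HJCW} formulated this as chase-escape on the RGG. They proved extinction for small infection rates and survival for sufficiently large ones.

Let $\G$ be the graph on a Poisson point process $\Poi\subset\R^d$ of intensity one in which points at distance less than $r$ are adjacent. We assume that $r$ exceeds the critical radius $r_c$, so that $\G$ has a unique infinite component $\Hh$. Each vertex is \emph{white} (susceptible), \emph{red} (infected) or \emph{blue} (patched), and there are two transitions:
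\begin{itemize}
\item a white vertex turns red at rate $\lambda$ times its number of red neighbours;
\item a red vertex turns blue at rate equal to its number of blue neighbours.
\end{itemize}
Let $\I$ be the set of vertices that are red at some time. The infection \emph{survives} if $\I$ is infinite.

For $\lambda<1$ the infection is slower than its pursuer. It can still survive on trees, as shown by Kordzakhia \cite{K} and Bordenave \cite{B}. A conjecture attributed to Martin asserts that this also happens on Euclidean lattices; see \cite{DJT}, and \cite{TKL,KGD} for simulations. Durrett, Junge and Tang \cite{DJT} obtained a slower surviving prey on oriented lattices of high dimension, with Bernoulli-like passage times. These proofs rely on a tree structure or on large degree. Our first theorem needs neither.

\begin{theorem}[A slower infection survives]\label{thm:main}
Let $d\ge4$ and $r>r_c$. There exists $\lambda_*=\lambda_*(d,r)\in(0,1)$ such that the following holds for each $\lambda>\lambda_*$ and almost every realization of $\G$. Let $I_0,K_0\subset V(\Hh)$ be finite and disjoint, and suppose that $I_0$ meets an infinite component of $\Hh\setminus K_0$. If initially $I_0$ is red, $K_0$ is blue and all other vertices are white, then the infection survives with positive probability.
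\end{theorem}

The condition on $I_0$ and $K_0$ is clearly necessary.

\begin{example}[One patched neighbour]
Let $I_0=\{x\}$ and $K_0=\{x'\}$, where $x'$ is a neighbour of $x$ that does not separate it from infinity. Let $\varphi$ be the speed of the Richardson model with rate one. By the shape theorem the infection stays within distance $(\lambda\varphi+o(1))t$ of $x$, whereas an unobstructed patch would cover the ball of radius $(\varphi-o(1))t$. For $\lambda\in(\lambda_*,1)$ the second ball is strictly larger, and yet the patch may never eliminate the infection.
\end{example}

In the model of \cite{HJCW} the initially patched devices, called \emph{white knights}, have positive density. To include them, add an independent Poisson process of intensity $\kappa\ge0$, join its points to the graph by the same distance rule, and colour them blue. Start with $q(o)$ red, where $q(x)$ is the vertex of $\Hh$ nearest to $x$, and with the rest of $\Poi$ white. Let $\p_\kappa$ be the joint law of the points and the dynamics. We write $B_s(x)$ for the open Euclidean ball and $B_s=B_s(o)$.

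\begin{theorem}[Sparse white knights]\label{thm:knights}
Let $r>r_c$. Assume either that $d\ge4$ and $\lambda>\lambda_*$, or that $d\ge2$ and $\lambda>1$. There exist $\kappa_0,c,C>0$ such that, for all $\kappa\le\kappa_0$, $n\ge1$ and $x\in\R^d$,
\begin{equation}\label{eq:dichotomy}
\p_\kappa\big(|\I|<\infty,\ \I\not\subset B_n\big)+\p_\kappa\big(|\I|=\infty,\ \I\cap B_n(x)=\emptyset\big)\le Ce^{-cn}.
\end{equation}
Moreover, $\p_\kappa(|\I|=\infty)\to1$ as $\kappa\downarrow0$.
\end{theorem}

\begin{example}[Richardson's growth model]
For $\kappa=0$ the process is the Richardson model, $\I=V(\Hh)$, and \eqref{eq:dichotomy} bounds the holes of $\Hh$. By Theorem~\ref{thm:knights} this behaviour is stable. Once sparse white knights are added, the infection either dies near its source or invades all of space up to small holes.
\end{example}

We do not settle the case $\lambda\le1$ in dimensions two and three, and we prove nothing about $\Z^d$. In dimension three our proof would apply given any power improvement of the error bound of \cite{LV}; see Remark~\ref{rmk:three}.

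The main difficulty is that chase-escape has no monotone coupling: a branch of the infection that runs ahead and dies leaves a blue trail, which attacks the branches behind it. We therefore let an adversary control the boundary of a large ball. For $\lambda=1$ we show that, whatever the adversary does, an infection that gets well inside the ball is unlikely to stop before it comes near the centre. This statement concerns a finite system, so it extends to $\lambda$ slightly below one. A contour argument then gives both theorems.

To prove the statement in a ball, we run two nested Richardson models with the same clocks. Every vertex in the larger one and not in the smaller one is red. The delay between their arrival times, averaged over many targets, gives a martingale whose initial value controls the rate at which the infection advances. Since the limiting shape is round, a clock ring at time $t$ affects a fraction at most about $t^{-(d-1)/4}$ of the targets. Each individual delay is at most about $t^{1/2}$. For $d\ge4$ the product of these quantities is summable over dyadic times.

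Several tools have precedents. Increments of expected passage times were used for a competition problem by H\"aggstr\"om and Pemantle \cite{HP}, and the martingale of the expected remaining passage time appears in Aldous \cite{A}. Lemma~\ref{lm:gap} is a local modification in the spirit of van den Berg and Kesten \cite{BK}. Lemma~\ref{lm:straight} adapts the straightness argument of Newman \cite{N}; see \cite{LV} for RGGs. The case $\lambda>1$ of Theorem~\ref{thm:knights} parallels the result of Sidoravicius and Stauffer \cite{SS} for a different competition model with sparse seeds.

Section~\ref{sec:RGG} collects the estimates we need on the graph. Section~\ref{sec:FPP} treats first-passage percolation from a set and proves the variance bound. The finite-size criterion is established in Section~\ref{sec:ball}, and the two theorems are deduced in Section~\ref{sec:proofs}.

\section{Regularity of the Random Geometric Graph}\label{sec:RGG}

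Give the edges of $\G$ independent exponential weights $\tau_e$ of mean one. Let $T$ be the resulting first-passage metric on $\Hh$, extended to $\R^d$ by $T(x,y)=T(q(x),q(y))$. We use $\p,\E$ for the joint law, and $P,E$ for the conditional law given the graph. The following facts are known.

\begin{proposition}\label{prop:known}
Let $d\ge2$ and $r>r_c$. There exist $c,C,\varphi\in(0,\infty)$ with the following properties.
\begin{enumerate}[(a)]
\item {\rm(\cite[Lemma 2.2]{CLHJV})} For all $x$ and $s>0$, $\p(B_s(x)\cap V(\Hh)=\emptyset)\le Ce^{-cs^{d-1}}$.
\item {\rm(\cite{YCG}; see \cite[Lemma 2.3]{LV})} Under the Palm measure at $x$, the probability that the component of $x$ is finite and not contained in $B_s(x)$ is at most $Ce^{-cs}$.
\item {\rm(\cite[Theorems 1.2 and 1.3]{LV})} For large $\|x\|$ and $C\log\|x\|\le u\le\|x\|^{1/2}$,
\begin{gather*}
0\le\E[T(o,x)]-\|x\|/\varphi\le C\|x\|^{1/2}\log\|x\|,\\
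\p\big(|T(o,x)-\E[T(o,x)]|>u\|x\|^{1/2}\big)\le Ce^{-cu}.
\end{gather*}
\end{enumerate}
\end{proposition}

We change the unit of length so that $\varphi=1$, and keep writing $r$ for the connection radius. Set
\[
\beta=\frac{11}{20},\qquad \gamma=\frac{(d-1)(1-\beta)}2 .
\]
Then $\gamma>\beta$ when $d\ge4$. Part (c) implies that, for every $m$ and all sufficiently large $\|x\|$,
\begin{equation}\label{eq:Q}
\p\big(\big|T(o,x)-\|x\|\big|>\|x\|^\beta\big)\le\|x\|^{-m}.
\end{equation}

Given a large $L$, put $\ell=L^{1/4}$ and $g(s)=20(s\vee\ell)^\beta$. Let $\Ev$ be the event that
\[
\big|T(x,x')-\|x-x'\|\big|\le g(\|x-x'\|)\quad\text{for all }x,x'\in V(\Hh)\cap B_{6L}.
\]
We call the graph \emph{$L$-regular} if the following conditions hold.
\begin{enumerate}[(R1)]
\item Every point of $B_{6L}$ is at distance less than $\ell^\beta$ from $V(\Hh)$.
\item $B_{6L}$ contains at most $L^{d+1}$ vertices, each of degree at most $\log L$.
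\item No finite component of $\G$ meets both $B_{3L}$ and the complement of $B_{4L}$.
\item $P(\Ev^c)\le L^{-100d}$.
\end{enumerate}

\begin{lemma}\label{lm:regular}
The probability that $\G$ is $L$-regular tends to one as $L\to\infty$.
\end{lemma}
\begin{proof}
Conditions (R1)--(R3) follow by union bounds from Proposition~\ref{prop:known}(a),(b), Poisson tail estimates and Mecke's formula.

For (R4), consider the grid $L^{-3}\Z^d\cap B_{7L}$. Let $\Ev_0$ be the event that $|T(u,u')-\|u-u'\||\le\|u-u'\|^\beta$ for all grid points with $\|u-u'\|\ge\ell^\beta$. By \eqref{eq:Q} and stationarity, $\p(\Ev_0^c)\le L^{-101d}$ for large $L$. Markov's inequality gives $P(\Ev_0^c)\le L^{-100d}$ with probability tending to one. With probability $1-O(L^{-2d})$, no two vertices in $B_{7L}$ are within distance $2\sqrt d\,L^{-3}$. In that case each $x\in V(\Hh)\cap B_{6L}$ equals $q(u)$ for a nearest grid point $u$.

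For such graphs $\Ev_0\subset\Ev$. This is immediate for pairs with $\|u-u'\|\ge\ell^\beta$. For closer pairs, the triangle inequality through a grid point at distance between $2\ell^\beta$ and $3\ell^\beta$ from $u$ gives $T(u,u')\le14\ell^\beta$.
\end{proof}

In the rest of this section and in Section~\ref{sec:FPP}, $L$ is large and an $L$-regular graph is fixed. Constants $c,C$ depend only on $d$ and $r$. Put $O=V(\Hh)\setminus B_{4L}$, and call $A$ \emph{admissible} if $O\subset A\subset V(\Hh)$. We write $\dist$ for Euclidean distance.

\begin{lemma}\label{lm:sets}
Let $A$ be admissible. On $\Ev$,
\begin{equation}\label{eq:shape}
|T(A,x)-\dist(x,A)|\le g(\dist(x,A))\quad\text{and}\quad T(A,x)\le5L
\end{equation}
for all $x\in V(\Hh)$. Furthermore,
\begin{equation}\label{eq:moments}
E\big[\max_xT(A,x)^4\big]^{1/4}\le3L^{d+1},\qquad \big|E[T(A,x)]-\dist(x,A)\big|\le CL^\beta .
\end{equation}
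\end{lemma}
\begin{proof}
Let $x\notin A$. By (R1), $\dist(x,A)\le4L-\|x\|+2\ell^\beta$, so a point of $A$ nearest to $x$ lies in $B_{5L}$. This gives the upper bounds in \eqref{eq:shape}. The geodesic from $A$ to $x$ starts in $B_{4L+r}$, and $s-g(s)$ is increasing in $s$. This gives the lower bound.

A spanning forest rooted in $A$ has at most $L^{d+1}$ edges, and its total weight bounds $\max_xT(A,x)$. This proves the first part of \eqref{eq:moments}. The second follows from the first, \eqref{eq:shape}, (R4) and H\"older's inequality.
\end{proof}

\section{First-Passage Percolation from a Set}\label{sec:FPP}

Let $\nu$ be the law of $q(U)$, where $U$ is uniform in $B_{L/8}$. The vertices in its support are called \emph{targets}; they lie in $B_{L/4}$. For an admissible $A$, a target $y$ and $x\in V(\Hh)$, define
\[
f_y(A)=E[T(A,y)],\qquad\omega_y(A,x)=f_y(A)-f_y(A\cup\{x\}).
\]
Let $f(A)$ and $\omega(A,x)$ be their averages over $y$ with respect to $\nu$. An \emph{exit edge} of $A$ is an oriented edge $(x',x)$ with $x'\in A$ and $x\notin A$. For $F\subset A$, put
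\[
h(A,F)=\sum_{(x',x)\text{ exit edge of }A,\ x'\in F}\omega(A,x).
\]

\begin{lemma}\label{lm:harmonic}
The quantity $\omega_y(A,x)$ is non-increasing in $A$. If $(x',x)$ is an exit edge of $A$, then $\omega_y(A,x)$ is the probability that the geodesic from $A$ to $y$ starts with this edge.
\end{lemma}
\begin{proof}
The first claim follows from $\omega_y(A,x)=E[(T(A,y)-T(x,y))^+]$. For the second, let $e=\{x',x\}$, and let $T_0$ and $T_\infty$ be the values of $T(A,y)$ when $\tau_e$ is set to $0$ and to $\infty$. Then $T_0=T(A\cup\{x\},y)$. The difference $\Delta=T_\infty-T_0$ is independent of $\tau_e$, and $T(A,y)=T_0+\min\{\tau_e,\Delta\}$. Hence
\[
\omega_y(A,x)=E[\min\{\tau_e,\Delta\}]=E[1-e^{-\Delta}]=P(\tau_e<\Delta).
\]
Up to a null set, $\tau_e<\Delta$ exactly when the geodesic uses $e$.
\end{proof}

Thus, if $A\cap B_L=\emptyset$, then $h(A,F)$ is the probability that the geodesic from $A$ to an independent target with law $\nu$ starts in $F$. In particular, $h(A,A)=1$. The next lemma shows that deleting $F$ causes a delay almost proportional to this probability.

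\begin{lemma}\label{lm:gap}
Let $A$ be admissible with $A\cap B_L=\emptyset$, and let $F\subset A\setminus O$. Then
\[
h(A,F)\le C(\log L)^3\big(f(A\setminus F)-f(A)\big)+L^{-10d}.
\]
\end{lemma}
\begin{proof}
Fix a target $y$, and put $k=\lceil\log L\rceil$ and $\varepsilon=k^{-2}$. The geodesic from $A$ to $y$ has more than $k$ edges. By (R2), the probability that its first $k$ edges all have weight at most $\varepsilon$ is at most $L^{d+1}(k\varepsilon)^k\le L^{-10d}$.

Let $\pi=(x_0,\dots,x_j)$ be a self-avoiding path with $x_0\in F$ and $1\le j\le k$. Let $G_\pi$ be the event that the geodesic begins with $\pi$ and that the last edge of $\pi$ has weight larger than $\varepsilon$. On $G_\pi$, lower the weight of that edge by $\varepsilon$. Also raise by $\varepsilon$ the weight of every edge outside $\pi$ with an endpoint in $\{x_0,\dots,x_{j-1}\}$. This is a translation that raises at most $k^2$ weights, so the image of $G_\pi$ has probability at least $e^{-1}P(G_\pi)$.

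Consider a self-avoiding path from $A$ to $y$ that meets $A$ only at its first vertex. If it begins with $\pi$, its passage time decreases by exactly $\varepsilon$. Otherwise its passage time does not decrease. Indeed, a path that uses the lowered edge and no raised edge must contain all of $\pi$, as one sees by going back from $x_{j-1}$ to $x_0$.

After the modification the geodesic is therefore unchanged, and every such path not beginning with $\pi$ is slower by at least $\varepsilon$. A path from $A\setminus F$ that leaves $A$ for the last time along $\pi$ must arrive at $x_0$ by a raised edge. It follows that, on the image of $G_\pi$, the geodesic begins with $\pi$ and $T(A\setminus F,y)\ge T(A,y)+\varepsilon$.

A given geodesic begins with at most $k$ of the paths $\pi$. Hence
\[
\sum_\pi P(G_\pi)\le ek\,P\big(T(A\setminus F,y)-T(A,y)\ge\varepsilon\big)\le ek^3\big(f_y(A\setminus F)-f_y(A)\big).
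\]
Averaging over $y$ completes the proof.
\end{proof}

We now use that the limiting shape is a ball.

\begin{lemma}\label{lm:straight}
Let $A$ be admissible, and let $x\in V(\Hh)$ satisfy $s:=\dist(x,A)\ge\ell/2$. There is a set $Y(A,x)$ of targets, not depending on the weights, with
\[
\nu(Y(A,x))\le Cs^{-\gamma}
\]
and the following property. On $\Ev$, every target whose geodesic from $A$ passes through $x$ belongs to $Y(A,x)$.
\end{lemma}
\begin{proof}
Let $a\in A\cap B_{5L}$ be a point of $A$ nearest to $x$. Suppose that $\Ev$ occurs and that the geodesic from $A$ to $y$ passes through $x$. By \eqref{eq:shape}, $T(a,x)\le T(A,x)+Cs^\beta$. If the geodesic visits $x,u,u'$ in this order, we obtain
\begin{equation}\label{eq:near}
\begin{aligned}
T(a,u)+T(u,u')&\le T(a,x)+T(x,u')\\
&\le T(A,u')+Cs^\beta\le T(a,u')+Cs^\beta .
\end{aligned}
\end{equation}

Put $x_0=x$ and $s_j=\|x_j-a\|$. As long as $x_j\ne y$, let $x_{j+1}$ be the first later vertex of the geodesic that equals $y$ or has distance at least $2s_j$ from $a$. For each such $j$ we have $s_j\ge2^js$ and $s_{j+1}\le2s_j+r$. By \eqref{eq:near} and the definition of $\Ev$,
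\[
\|x_{j+1}-x_j\|\le s_{j+1}-s_j+Cs_j^\beta .
\]
In particular $s_{j+1}\ge s_j/2$. If $\phi_j$ is the angle between $x_j-a$ and $x_{j+1}-a$, then
\[
2s_js_{j+1}(1-\cos\phi_j)=\|x_{j+1}-x_j\|^2-(s_{j+1}-s_j)^2\le Cs_j^{1+\beta}.
\]
So $\phi_j\le Cs_j^{-(1-\beta)/2}$, and the angles sum to at most $Cs^{-(1-\beta)/2}$.

Consequently $y$ lies within distance $CLs^{-(1-\beta)/2}$ of the line through $a$ and $x$. Let $Y(A,x)$ be the set of targets in this cylinder. Since $\|q(U)-U\|\le\ell^\beta\le Ls^{-(1-\beta)/2}$, comparing volumes gives the bound on $\nu(Y(A,x))$.
\end{proof}

We next pass to the graphical construction. Give each oriented edge an independent Poisson clock of rate one, and let $(\F_t)$ be the filtration of these clocks. The Richardson model $\xi^A_t$ starts from $A$ and adds $x$ whenever the clock of an exit edge $(x',x)$ rings. Let $\sigma^A(x)$ be the time at which $x$ is added, with $\sigma^A=0$ on $A$. For each fixed $A$, the families $(\sigma^A(x))_x$ and $(T(A,x))_x$ have the same law. If $A'\subset A$, then $\xi^{A'}_t\subset\xi^A_t$ for all $t$.

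\begin{proposition}\label{prop:delay}
Assume $\gamma>\beta$. Let $A'\subset A$ be admissible sets such that every vertex of $A\setminus A'$ has a neighbour in $A'$. Define
\[
D=\int\big(\sigma^{A'}(y)-\sigma^A(y)\big)\,\nu(dy),\qquad M_t=E[D\mid\F_t].
\]
If $M_0=f(A')-f(A)\ge L^{-5d}$, then
\[
E[M_\ell^2]\le C\ell^\beta M_0\qquad\text{and}\qquad E[(D-M_\ell)^2]\le C\ell^{\beta-\gamma}M_0 .
\]
\end{proposition}
\begin{proof}
Write $\xi,\sigma$ and $\xi',\sigma'$ for the objects associated with $A$ and $A'$. By the Markov property, $M_t$ is the $\nu$-average of the non-negative martingales
\begin{equation}\label{eq:My}
M^y_t=E[\sigma'(y)-\sigma(y)\mid\F_t]=f_y(\xi'_t)-f_y(\xi_t)+t\wedge\sigma'(y)-t\wedge\sigma(y).
\end{equation}

We first bound these individually. Let $Z_t=\max_{x\in\xi_t}(\sigma'(x)-\sigma(x))$. For deterministic admissible sets $S'\subset S$ we have
\[
T(S',y)\le\max_{x\in S}T(S',x)+T(S,y).
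\]
Together with the Markov property, this gives
\[
f_y(\xi'_t)-f_y(\xi_t)\le E\Big[\max_{x\in\xi_t}(\sigma'(x)-t)^+\,\Big|\,\F_t\Big]\le E[Z_t\mid\F_t].
\]
The remaining difference in \eqref{eq:My} is $\F_t$-measurable and at most $Z_t$. Hence $M^y_t\le2E[Z_t\mid\F_t]$.

Outside an event of probability $2L^{-100d}$, both $\sigma$ and $\sigma'$ satisfy the bounds \eqref{eq:shape}. Since $\dist(x,A')\le\dist(x,A)+r$, these bounds imply $Z_t\le Ct^\beta$ for $t\ge\ell$. On the exceptional event we use \eqref{eq:moments} and H\"older's inequality. We get
\[
E[(M_t^y)^2]\le2E[M^y_tZ_t]\le Ct^\beta M_0^y+L^{-40d},
\]
and therefore
\begin{equation}\label{eq:individual}
\int E[(M^y_t)^2]\,\nu(dy)\le Ct^\beta M_0\qquad\text{for all }t\ge\ell .
\end{equation}
By Jensen's inequality this proves the first assertion.

For the second, note that a ring of $e=(x',x)$ in state $(\xi_s,\xi'_s)$ changes $M^y$ by
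\[
J^y_s(e)=\omega_y(\xi_s,x)\one\{x'\in\xi_s\}-\omega_y(\xi'_s,x)\one\{x'\in\xi'_s\}\in[-1,1].
\]
The martingales have finite variation, so their quadratic variations are the sums of their squared jumps. Thus
\begin{equation}\label{eq:QV}
\begin{aligned}
E[(M_{2t}-M_t)^2]&=E\int_t^{2t}\sum_e\Big(\int J^y_s(e)\,\nu(dy)\Big)^2ds,\\
E[(M^y_{2t})^2]&\ge E\int_t^{2t}\sum_eJ^y_s(e)^2\,ds .
\end{aligned}
\end{equation}

Fix $t\ge\ell$. Let $Y_x=Y(A,x)\cup Y(A',x)$ if $\dist(x,A)\ge t/2$, and $Y_x=\emptyset$ otherwise. Then $\nu(Y_x)\le Ct^{-\gamma}$. We claim that, for every target $y$ and every $s\ge t$,
\begin{equation}\label{eq:outside}
E\sum_{e=(x',x)}|J^y_s(e)|\,\one\{y\notin Y_x\}\le2L^{-100d}.
\end{equation}

It suffices to bound the two terms of $J^y_s(e)$ separately. For the first, we may realize $\xi_s$ as $\{x:T(A,x)\le s\}$. Given the history up to time $s$, the residual weights of the exit edges and the weights outside $\xi_s$ are independent exponentials of mean one. By Lemma~\ref{lm:harmonic}, the first term is then the conditional probability that the geodesic from $A$ to $y$ leaves $\xi_s$ through $e$. If this happens and $\Ev$ occurs, then $T(A,x)>t$. So $\dist(x,A)\ge t/2+r$ by \eqref{eq:shape}, and $y\in Y_x$ by Lemma~\ref{lm:straight}. The first term therefore contributes at most $P(\Ev^c)$. The same argument applies to $A'$, because $\dist(x,A')\ge t/2+r$ implies $\dist(x,A)\ge t/2$. This proves \eqref{eq:outside}.

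By the Cauchy--Schwarz inequality and $|J^y_s(e)|\le1$,
\[
\Big(\int J^y_s(e)\,\nu(dy)\Big)^2\le2\nu(Y_x)\int J^y_s(e)^2\,\nu(dy)+2\int_{Y_x^c}|J^y_s(e)|\,\nu(dy).
\]
Combining this with \eqref{eq:individual}--\eqref{eq:outside} yields
\[
E[(M_{2t}-M_t)^2]\le Ct^{\beta-\gamma}M_0+4tL^{-100d}.
\]

Sum this over the times $t=2^j\ell<5L$, and let $t_*$ be the first time of this form that is at least $5L$. We have $D=M_{t_*}$ on the event $\{\xi'_{t_*}=V(\Hh)\}\in\F_{t_*}$. By Lemma~\ref{lm:sets},
\[
E[(D-M_{t_*})^2]\le E\big[D^2;\ \xi'_{t_*}\ne V(\Hh)\big]\le L^{-40d}.
\]
Martingale increments are orthogonal and $\gamma>\beta$, so $E[(D-M_\ell)^2]\le C\ell^{\beta-\gamma}M_0+2L^{-40d}$. The last term is absorbed because $M_0\ge L^{-5d}$.
\end{proof}

\section{Chase-Escape in a Ball}\label{sec:ball}

We now define the quantity that enters the finite-size criterion. The definition makes sense for every realization of $\Poi$.

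A \emph{state} is a colouring $\eta$ of $\Poi\cap B_{4L+r}$. A vertex is \emph{inner} if it lies in $B_{4L}$, and \emph{outer} otherwise. An \emph{inner move} is a chase-escape transition at an inner vertex; its rate is determined by $\eta$. An \emph{outer move} changes an outer vertex from white to red or from red to blue, regardless of its neighbours. A state is \emph{stalled} if its non-white vertices meet $B_{2L}$ but not $B_L$.

Every sequence of moves is finite, so we may define by backward induction
\begin{equation}\label{eq:value}
v(\eta)=\max\big(\{\bar v(\eta)\}\cup\{v(\eta'):\eta\to\eta'\text{ is an outer move}\}\big).
\end{equation}
Here $\bar v(\eta)$ is the average of $v(\eta')$ over the inner moves $\eta\to\eta'$, weighted by their rates. If no inner move has positive rate, we set $\bar v(\eta)=\one\{\eta\text{ is stalled}\}$.

Let $v_L(\lambda)$ be the value of $v$ at the all-white state. It is the largest probability of a stalled outcome that an adversary controlling the outer vertices can achieve. It depends only on $\Poi\cap B_{4L+r}$, takes values in $[0,1]$, and is continuous in $\lambda>0$.

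\begin{proposition}\label{prop:criterion}
Assume either that $d\ge4$ and $\lambda=1$, or that $d\ge2$ and $\lambda>1$. Then $\E[v_L(\lambda)]\to0$ as $L\to\infty$.
\end{proposition}

To prepare the proof, fix an $L$-regular graph and $\lambda\ge1$. We construct a Markov chain $(\eta_t)$ that attains the value. Start from the all-white state. Whenever some outer move preserves $v$, perform one instantly, chosen by a fixed rule. Otherwise let the inner moves occur at their rates.

By \eqref{eq:value}, $v(\eta_t)$ is a martingale. It equals the conditional probability that the final state is stalled. Call a state \emph{reachable} if this chain can spend positive time in it. In a reachable state, every non-white inner vertex is joined to an outer vertex by a non-white path. By (R3), all non-white vertices in $B_{3L}$ therefore belong to $\Hh$.

To each state we associate the admissible sets
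\begin{align*}
A(\eta)&=O\cup\{\text{non-white inner vertices of }\Hh\},\\
A^{\rm b}(\eta)&=O\cup\{\text{blue inner vertices of }\Hh\}.
\end{align*}
We drive the inner moves by the clocks of Section~\ref{sec:FPP}. When $(x',x)$ rings and $x$ is inner, a white $x$ turns red if $x'$ is red, and a red $x$ turns blue if $x'$ is blue. For $\lambda>1$, additional clocks of rate $\lambda-1$ act only on the first transition.

\begin{lemma}\label{lm:coupling}
Start the chain from a reachable state $\eta$. Let $A=A(\eta)$ and $A^{\rm b}(\eta)\subset A'\subset A$. Then, for every $t$, all vertices of $\xi^A_t\setminus\xi^{A'}_t$ are red in $\eta_t$.
\end{lemma}
\begin{proof}
We show at the same time that all blue vertices of $\Hh$ lie in $\xi_t^{A'}$. Both statements hold initially. Outer moves preserve them because $O\subset A'$, and so do the additional clocks.

Suppose that $(x',x)$ rings. If $x$ turns blue, then $x'$ is blue and lies in $\xi^{A'}$, so $x$ lies in $\xi^{A'}$ afterwards. If $x$ enters $\xi^A\setminus\xi^{A'}$, then $x'$ lies in this set and is red. Moreover $x$ is not blue, since $x\notin\xi^{A'}$. So $x$ is red afterwards.
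\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Fix $\delta\in(0,1)$. By Lemma~\ref{lm:regular}, it suffices to prove $v_L(\lambda)\le\delta+o(1)$ uniformly over $L$-regular graphs. Write $A_t=A(\eta_t)$ and $A^{\rm b}_t=A^{\rm b}(\eta_t)$, and define
\[
\theta=\inf\{t:v(\eta_t)<\delta\},\qquad\zeta_j=\inf\{t:A_t\cap B_{jL}\ne\emptyset\},\quad j=1,2,3.
\]
Since $v=0$ from time $\zeta_1$ on, we have $\theta\le\zeta_1$. We measure the progress of the infection by
\[
W=f(A_{\zeta_3\wedge\theta})-f(A_\theta)\ge0 .
\]

The probability that $\theta<\infty$ and the final state is stalled is at most $\delta$. If $\theta=\infty$ and the final state is stalled, then $\zeta_2<\infty$. The targets lie in $B_{L/4}$, so in that case \eqref{eq:moments} gives
\[
W\ge(3L-r-L/4)-(2L+L/4)-CL^\beta\ge L/4 .
\]
Thus $v_L(\lambda)\le\delta+4E[W]/L$, and it remains to show that $E[W]=o(L)$. In state $\eta$, the quantity $f(A_t)$ decreases at mean rate
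\[
w(\eta)=\lambda\,h\big(A(\eta),\{\text{red vertices of }\Hh\}\big).
\]

\smallskip
\emph{The case $d\ge4$, $\lambda=1$.} Let $\eta$ be a reachable state such that $v(\eta)\ge\delta$ and $A=A(\eta)$ meets $B_{3L}$. Then $A\cap B_L=\emptyset$. Writing $P_\eta$ for the law of the chain started from $\eta$, we claim that
\begin{equation}\label{eq:key}
w(\eta)\le C(\log L)^4\Big(\delta^{-1}\ell^{\beta-\gamma}P_\eta(\zeta_1\le5L)+\ell^\beta P_\eta(\theta\le\ell)\Big)+L^{-3d}.
\end{equation}

We may assume $w(\eta)\ge L^{-3d}$. Each target is within distance $13L/4$ of $A$ and at distance at least $15L/4$ from $O$. Hence $h(A,O)\le P(\Ev^c)$. By (R2), the red inner vertices of $\Hh$ can be split into at most $1+\log L$ sets, none containing two adjacent vertices. One of these sets, say $F$, satisfies $h(A,F)\ge cw(\eta)/\log L$.

Put $A'=A\setminus F$. Every vertex of $F$ has a non-white neighbour, and this neighbour lies in $A'$. By Lemma~\ref{lm:gap},
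\begin{equation}\label{eq:mass}
M_0=f(A')-f(A)\ge c(\log L)^{-4}w(\eta)\ge L^{-5d}.
\end{equation}
So Proposition~\ref{prop:delay} and Lemma~\ref{lm:coupling} both apply.

If $D>0$, then some target $y$ is red at time $\sigma^A(y)$, and the final state is not stalled. With \eqref{eq:shape} and (R4), this shows that $p=P_\eta(D>0\mid\F_\ell)$ satisfies
\begin{equation}\label{eq:p}
p\le1-v(\eta_\ell),\qquad E_\eta[p]\le P_\eta(\zeta_1\le5L)+L^{-100d}.
\end{equation}
Let $Q=E_\eta[(D-M_\ell)^2\mid\F_\ell]$. The conditional Cauchy--Schwarz inequality gives $M_\ell^2\le p(M_\ell^2+Q)$. On $\{\theta>\ell\}$ we have $p\le1-\delta$, and hence $M_\ell^2\le pQ/\delta$. Splitting $M_0=E_\eta[M_\ell]$ according to this event, we find
\[
M_0\le\big(\delta^{-1}E_\eta[p]\,E_\eta[Q]\big)^{1/2}+\big(E_\eta[M_\ell^2]\,P_\eta(\theta\le\ell)\big)^{1/2}.
\]
Insert the bounds of Proposition~\ref{prop:delay}, square, and divide by $M_0$. This gives
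\[
M_0\le C\delta^{-1}\ell^{\beta-\gamma}E_\eta[p]+C\ell^\beta P_\eta(\theta\le\ell).
\]
Together with \eqref{eq:mass} and \eqref{eq:p}, it proves \eqref{eq:key}.

We now integrate \eqref{eq:key} along the chain. By the Markov property and $\theta\le\zeta_1$,
\[
E\int_0^\theta P_{\eta_t}(\zeta_1\le5L)\,dt\le\int_0^\infty P(t<\zeta_1\le t+5L)\,dt\le5L .
\]
In the same way, $E\int_0^\theta P_{\eta_t}(\theta\le\ell)\,dt\le\ell$. There are at most $2L^{d+1}$ inner moves, so the expected total time during which $w(\eta_t)>0$ is at most $2L^{d+1}$. Hence
\[
E[W]=E\int_{\zeta_3\wedge\theta}^\theta w(\eta_t)\,dt\le C(\log L)^4\big(\delta^{-1}L\ell^{\beta-\gamma}+\ell^{1+\beta}\big)+1 .
\]
This is $o(L)$, because $\gamma>\beta$ and $\ell=L^{1/4}$.

\smallskip
\emph{The case $d\ge2$, $\lambda>1$.} Let $\Phi_t=f(A^{\rm b}_t)-f(A_t)$. Suppose that $\Phi_t>C_0L^\beta$ for a sufficiently large constant $C_0$. By Lemma~\ref{lm:sets} there is then a target that the Richardson model started from $A_t$ reaches strictly before the one started from $A^{\rm b}_t$, except with probability $2L^{-100d}$. Lemma~\ref{lm:coupling} gives $v(\eta_t)<\delta$. Since $\Phi_0=0$ and the jumps of $\Phi$ are at most one, we conclude that $\Phi_\theta\le C_0L^\beta+1$.

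Before time $\theta$, neither $A_t$ nor $A^{\rm b}_t$ meets $B_L$. Let $\mathcal X_t$ be the set of oriented edges from $A^{\rm b}_t$ to $V(\Hh)\setminus A_t$. These are exit edges of both sets, and the patch cannot cross them. By Lemma~\ref{lm:harmonic}, the mean rate at which $f(A^{\rm b}_t)$ decreases is at most
\begin{align*}
1-\sum_{(x',x)\in\mathcal X_t}\omega(A^{\rm b}_t,x)&\le1-\sum_{(x',x)\in\mathcal X_t}\omega(A_t,x)\\
&=h(A_t,A_t\setminus A_t^{\rm b})\le w(\eta_t)/\lambda .
\end{align*}
Therefore
\[
(1-1/\lambda)\,E[W]\le(1-1/\lambda)\,E\int_0^\theta w(\eta_t)\,dt\le E[\Phi_\theta]\le C_0L^\beta+1,
\]
and again $E[W]=o(L)$.
\end{proof}

\begin{remark}\label{rmk:three}
The case $\lambda=1$ used only that \eqref{eq:Q} holds with some $\beta<\gamma$, that is, with $\beta<(d-1)/(d+1)$. So if \eqref{eq:Q} holds for $d=3$ with some $\beta<1/2$, then both theorems hold for $d=3$ with some $\lambda_*<1$. Armstrong and Bou-Rabee \cite{AB} have proved a bound of this kind for rotationally invariant continuum models. We do not claim that their result covers the RGG.
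\end{remark}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:knights}}\label{sec:proofs}

We return to the process on the whole graph, with white knights of intensity $\kappa\ge0$. In this section $P$ denotes the law given both point processes. We assume that finitely many vertices of $\Poi$ are initially non-white. We also allow the initially blue vertices of $\Poi$ to be \emph{frozen}, that is, unable to pass on the patch, until a deterministic time. The two lemmas below hold uniformly in that time.

Let $L>2r$ and $\mathbb L=(L/\sqrt d)\,\Z^d$. Two sites of $\mathbb L$ are \emph{$*$-adjacent} if the closed lattice cubes centred at them intersect; their distance is then at most $L$. A site $z$ is
\begin{itemize}
\item \emph{reached} if $\dist(z,\I)<L$,
\item \emph{stalled} if $L\le\dist(z,\I)<2L$, and
\item \emph{remote} otherwise.
\end{itemize}
No reached site is $*$-adjacent to a remote one.

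The \emph{ball of $z$} is $B_{4L+r}(z)$. Set $V_z=1$ if this ball contains a white knight. Otherwise let $V_z$ be the quantity $v_L(\lambda)$ computed with centre $z$. These variables are independent for sites with disjoint balls, and
\begin{equation}\label{eq:Vz}
\E[V_z]\le\E[v_L(\lambda)]+\kappa\operatorname{Vol}(B_{4L+r}).
\end{equation}

\begin{lemma}\label{lm:product}
Let $J\subset\mathbb L$ be a finite set of sites whose balls are disjoint and contain no initially non-white vertex of $\Poi$. Then
\[
P(\text{all sites of $J$ are stalled})\le\prod_{z\in J}V_z .
\]
\end{lemma}
\begin{proof}
We may discard the sites whose balls contain a white knight. Let $\eta^z_t$ be the colouring of the ball of $z$. A transition changes at most one $\eta_t^z$, by an inner or an outer move, and inner moves occur at the rates used in \eqref{eq:value}. Outer moves do not increase $v$, and inner moves do not increase it on average. Hence $\prod_zv(\eta^z_t)$ is a bounded supermartingale.

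Each $\eta^z_t$ is eventually constant, and almost surely no inner move is available in its final state. That state has value one if $z$ is stalled.
\end{proof}

\begin{lemma}\label{lm:contour}
There exist $\delta_0,C_1>0$, depending only on $d$, such that the following holds if $\E[V_z]\le2\delta_0$. There are non-negative functions $S_m(x)$ of the point processes, for $m\ge1$ and $x\in\R^d$, with $\E[S_m(x)]\le e^{-m}$. If $k\ge1$ vertices of $\Poi$ are initially non-white and $n\ge C_1kL$, then
\begin{equation}\label{eq:holes}
P\big(|\I|=\infty,\ \I\cap B_n(x)=\emptyset\big)\le\sum_{m\ge n/(4L)}S_m(x).
\end{equation}
If in addition the initially red vertices lie in $B_{n/2}$, then
\begin{equation}\label{eq:finite}
P\big(|\I|<\infty,\ \I\not\subset B_n\big)\le\sum_{m\ge n/(4L)}S_m(o).
\end{equation}
\end{lemma}
\begin{proof}
There are at most $C_2^m$ sets $\Gamma\subset\mathbb L\cap B_{6mL}(x)$ that are $*$-connected and have $m$ sites. Each contains at least $c_2m$ sites with disjoint balls. Here $c_2$ and $C_2$ depend only on $d$. Define
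\[
S_m(x)=\sum_\Gamma\sum_J\prod_{z\in J}V_z,
\]
where $J$ ranges over the subsets of $\Gamma$ with disjoint balls and $|J|\ge c_2m/2$. By independence,
\[
\E[S_m(x)]\le(2C_2)^m(2\delta_0)^{c_2m/2}\le e^{-m}
\]
for small $\delta_0$. Choose $C_1\ge8$ so large that $m\ge n/(4L)$ implies $c_2m\ge2k$. For such $m$, Lemma~\ref{lm:product} shows that $S_m(x)$ bounds the probability that one of the sets $\Gamma$ consists of stalled sites.

It remains to find such a set $\Gamma$, with $m\ge n/(4L)$, on each of the two events. We use the following fact \cite[Lemma 1]{T}: if a set of sites meets every nearest-neighbour path between two given sites outside it, then so does one of its $*$-connected subsets. Note also that the sites whose closed cubes meet a connected subset of $\R^d$ form a nearest-neighbour connected set. If that subset is a polygonal path in $\I$, all these sites are reached.

On the event in \eqref{eq:holes} there is therefore an infinite connected set of reached sites. The sites whose cubes meet $B_{n/2}(x)$ form a connected set $K$ of remote sites. On the event in \eqref{eq:finite} there is an infinite connected set of remote sites. A path in $\I$ from $B_{n/2}$ to the complement of $B_n$ gives a connected set $K$ of reached sites; in this case we take $x=o$.

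In both cases $K$ meets $B_n(x)$ and has diameter at least $n/4$. It is separated from an infinite connected set of non-stalled sites by a $*$-connected set $\Gamma_0$ of stalled sites. If $\Gamma_0$ is infinite, it contains a suitable $\Gamma$ for every large $m$. If $|\Gamma_0|=m<\infty$, then $K$ lies in a finite component of $\mathbb L\setminus\Gamma_0$, and hence in the convex hull of $\Gamma_0$. This hull has diameter at most $mL$. So $m\ge n/(4L)$ and $\Gamma_0\subset B_{6mL}(x)$.
\end{proof}

We can now choose the threshold. Let $d\ge4$. By Proposition~\ref{prop:criterion} there is $L>2r$ with $\E[v_L(1)]<\delta_0$. By continuity of $v_L$ and dominated convergence, there is $\lambda_*\in(0,1)$ such that $\E[v_L(\lambda)]<\delta_0$ for all $\lambda\in(\lambda_*,1]$. For $\lambda>1$ and any $d\ge2$, Proposition~\ref{prop:criterion} applies directly. Thus, for each pair $(d,\lambda)$ in the two theorems, we can fix $L>2r$ such that
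\begin{equation}\label{eq:criterion}
\E[v_L(\lambda)]<\delta_0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa=0$. By \eqref{eq:criterion} and Lemma~\ref{lm:contour}, $\sum_mS_m(o)<\infty$ almost surely. Fix a graph with this property, and sets $I_0,K_0$ as in the statement. Choose $n$ so large that \eqref{eq:finite} applies and its right-hand side is at most $1/4$.

Let $G_s$ be the event that no patch clock on an edge out of $K_0$ rings before time $s$. It has positive probability. Conditionally on $G_s$, we have the process with $K_0$ frozen until time $s$. Up to that time the infection evolves as a Richardson model on $\Hh\setminus K_0$. Since $I_0$ meets an infinite component of this graph, $P(\I\not\subset B_n\mid G_s)\ge1/2$ for large $s$. Now \eqref{eq:finite} gives $P(|\I|=\infty\mid G_s)\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knights}]
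By \eqref{eq:Vz} and \eqref{eq:criterion}, there is $\kappa_0>0$ such that $\E[V_z]\le2\delta_0$ for all $\kappa\le\kappa_0$. Apply Lemma~\ref{lm:contour} with $k=1$ and take expectations. By Proposition~\ref{prop:known}(a), $\p(q(o)\notin B_{n/2})\le Ce^{-cn}$. This proves \eqref{eq:dichotomy} for $n\ge C_1L$, and hence for all $n$ after enlarging $C$.

If $B_{n+r}$ contains no white knight, then no vertex is patched before the infection leaves $B_n$. Since $\Hh$ is infinite, $\I\not\subset B_n$ almost surely in that case. Therefore
\[
\p_\kappa(|\I|<\infty)\le\kappa\operatorname{Vol}(B_{n+r})+Ce^{-cn}.
\]
Let $\kappa\downarrow0$ and then $n\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D.~Aldous. Weak concentration for first passage percolation times on graphs and general increasing set-valued processes. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 13 (2016).

\bibitem{AB} S.~Armstrong and A.~Bou-Rabee. Fluctuation bounds for rotationally invariant first-passage percolation. arXiv:2610.42124 (2026).

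\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities for the time constant in first-passage percolation. \emph{Ann. Appl. Probab.} 3 (1993).

\bibitem{B} C.~Bordenave. Extinction probability and total progeny of predator-prey dynamics on infinite trees. \emph{Electron. J. Probab.} 19 (2014).

\bibitem{CLHJV} C.~F. Coletti, L.~R. de Lima, A.~Hinsen, B.~Jahnel and D.~Valesin. Limiting shape for first-passage percolation models on random geometric graphs. \emph{J. Appl. Probab.} 60 (2023); arXiv:2109.07813.

\bibitem{DJT} R.~Durrett, M.~Junge and S.~Tang. Coexistence in chase-escape. \emph{Electron. Commun. Probab.} 25 (2020).

\bibitem{HP} O.~H\"aggstr\"om and R.~Pemantle. First passage percolation and a model for competing spatial growth. \emph{J. Appl. Probab.} 35 (1998).

\bibitem{HJCW} A.~Hinsen, B.~Jahnel, E.~Cali and J.-P. Wary. Phase transitions for chase-escape models on Poisson--Gilbert graphs. \emph{Electron. Commun. Probab.} 25 (2020).

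\bibitem{K} G.~Kordzakhia. The escape model on a homogeneous tree. \emph{Electron. Commun. Probab.} 10 (2005).

\bibitem{KGD} A.~Kumar, P.~Grassberger and D.~Dhar. Chase-escape percolation on the 2D square lattice. \emph{Physica A} 577 (2021).

\bibitem{LV} L.~R. de Lima and D.~Valesin. Speed of convergence and moderate deviations of FPP on random geometric graphs. arXiv:2411.02046 (2024).

\bibitem{N} C.~M. Newman. A surface view of first-passage percolation. In \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}. Birkh\"auser, 1995.

\bibitem{SS} V.~Sidoravicius and A.~Stauffer. Multi-particle diffusion limited aggregation. \emph{Invent. Math.} 218 (2019).

\bibitem{TKL} S.~Tang, G.~Kordzakhia and S.~P. Lalley. Phase transition for the chase-escape model on 2D lattices. arXiv:1807.08387 (2018).

\bibitem{T} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013).

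\bibitem{YCG} C.-L. Yao, G.~Chen and T.-D. Guo. Large deviations for the graph distance in supercritical continuum percolation. \emph{J. Appl. Probab.} 48 (2011).

\end{thebibliography}

\end{document}
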